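\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\Zpb}{\overline{\mathbb{Z}}_p}
\newcommand{\nr}[1]{\vspace{0.5cm}\noindent\textbf{#1}}
\newcommand{\st}[1]{\vspace{0.2cm}\noindent\textbf{#1}}
\newcommand{\pf}[1]{\vspace{0.2cm}\noindent\textsl{#1}}

\begin{document}

\title{\textbf{Equations in a finite group and the divisibility of their
number of solutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group, and let $N$ be the number of solutions in $G$ of
$s$ equations without coefficients in $n>s$ unknowns. Solomon proved that the
order of $G$ divides $N$. We determine, for every $G$ and every prime $p$, the
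largest constant $\kappa$ such that $p$ always occurs in $N/\#G$ with exponent
at least $\kappa(n-s-1)$. This is an analogue for groups of the Ax-Katz
theorem. The constant is the supremum of the degrees of the $p$-adic Hopf
orders in the group algebra. We show that it only depends on the largest normal
$p$-subgroup of $G$, and that it is positive exactly when this subgroup is
nontrivial. Finally, we deduce that $(\#A)^{n-s-1}$ divides $(N/\#G)^2$ for
every abelian section $A$ of the Fitting subgroup.
\end{abstract}

\section{Introduction}

\noindent\textbf{(1.1)} Throughout, $G$ is a finite group and $p$ is a prime
number. We write $\#X$ for the cardinality of a set $X$. On $\Qpb$ we use the
valuation $\ord$ with $\ord p=1$ and the absolute value $|z|=p^{-\ord z}$. The
largest normal $p$-subgroup of $G$ is denoted by $O_p(G)$. The product of the
$O_p(G)$ over all $p$ is the Fitting subgroup. A section of a group is a
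quotient of one of its subgroups.

A word in the unknowns $x_1,\ldots,x_n$ is a product of factors $x_i^{\pm1}$
and of elements of $G$. The latter are called coefficients. We study the number
$N$ of solutions in $G^n$ of a system
\[
w_1(x_1,\ldots,x_n)=\cdots=w_s(x_1,\ldots,x_n)=1 .
\]
If there are no coefficients, then $N$ is the number of homomorphisms from the
group $\langle x_1,\ldots,x_n \mid w_1,\ldots,w_s\rangle$ to $G$.

\nr{(1.2)} Solomon \cite{Solomon} proved in 1969 that $\#G$ divides $N$ if
there are no coefficients and $n>s$. This theorem has been extended to systems
with coefficients and to more general conditions, and has been unified with the
theorem of Frobenius on the equation $x^k=1$. See Gordon and Rodriguez-Villegas
\cite{GRV}, Klyachko and Mkrtchyan \cite{KM}, and Brusyanskaya, Klyachko and
Vasil'ev \cite{BKV}. The divisor of $N$ provided by these theorems is a divisor
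of $\#G$, however large $n-s$ is.

\nr{(1.3)} For polynomial equations over a finite field, Solomon's theorem
corresponds to that of Chevalley and Warning. There one knows much more. By Ax
\cite{Ax} and N.~Katz \cite{NKatz}, the exponent of the characteristic in the
number of solutions grows at least linearly with the number of unknowns, and the
best slope is known. Finite principal rings were treated by Marshall and Ramage
\cite{MR} and by D.~Katz \cite{DKatz}. There the slope $\ell/2$ occurs for
$\Z/p^\ell\Z$ with $\ell>1$, whatever the degrees are. For maps between abelian
groups, see \cite{AM}.

This leaves the corresponding problem for equations in groups: \textsl{what is
the largest $\kappa$, depending only on $G$ and $p$, such that
$\ord N\geq\kappa(n-s)$ for all systems?} For abelian $G$ the answer is clear.
For a $p$-group, one sees that $\kappa>0$ by writing words as polynomial maps in
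suitable coordinates and applying the Ax-Katz theorem. We are not aware of an
earlier determination of $\kappa$. We solve the problem for all $G$ and $p$.

\nr{(1.4)} We now introduce the invariant which gives the answer. Let $L$ be a
finite extension of $\Q_p$. The group algebra $L[G]$ has the comultiplication
$\Delta:L[G]\to L[G]\otimes L[G]$, given by $\Delta(g)=g\otimes g$ for $g\in G$.
We call an ultrametric norm on the vector space $L[G]$ a \textsl{Hopf norm} if
\[
\|g\|\leq 1,\qquad \|xy\|\leq\|x\|\,\|y\|,\qquad \|\Delta(x)\|\leq\|x\|
\]
for all $g\in G$ and $x,y\in L[G]$. (The norm on the tensor product is recalled
in (2.1).) Put $\nu=\nu_G:=\sum_{g\in G}g$. The \textsl{degree} of the Hopf norm
is $-\log_p\|\nu\|$. We define
\[
\kappa_p(G):=\mbox{the supremum of the degrees of all Hopf norms, for all } L .
\]
The norm for which $G$ is an orthonormal basis has degree $0$, so that
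$\kappa_p(G)\geq0$.

The Hopf norms which have an orthonormal basis correspond to the Hopf orders
studied by Larson \cite{Larson1,Larson2}, or equivalently to the finite flat
group schemes with generic fibre $G$. For commutative group schemes the degree
is the one of Fargues \cite{Fargues}. We allow all real values because this
makes the set of Hopf norms convex.

\nr{(1.5)} Our main result is the following.

\st{Theorem.} \textsl{Put $\kappa=\kappa_p(G)$.}
\begin{itemize}
\item[(a)] \textsl{Every system of $s$ equations in $n\geq s$ unknowns
satisfies $\ord N\geq\kappa(n-s)$.}
\item[(b)] \textsl{If there are no coefficients and $n>s$, then
$\ord (N/\#G)\geq\kappa(n-s-1)$.}
\item[(c)] \textsl{For every $\varepsilon>0$ there is an $s$ for which there
exist systems of $s$ equations without coefficients, with $n$ arbitrarily large
and with $\ord N\leq(\kappa+\varepsilon)n$.}
\item[(d)] \textsl{We have $\kappa=\kappa_p(O_p(G))$, and
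$\kappa\geq\frac12\ord\#A$ for every abelian section $A$ of $O_p(G)$. If
$O_p(G)$ is trivial, then $\kappa=0$. If it has order $p^m>1$, then}
\[
\frac{m}{2+2\log_2m}\leq\kappa\leq m .
\]
\end{itemize}

\noindent In particular, Solomon's theorem can be strengthened as follows. If
there are no coefficients and $n>s$, then
\[
(\#A)^{\,n-s-1}\quad\mbox{divides}\quad (N/\#G)^2
\]
for every abelian section $A$ of the Fitting subgroup of $G$.

We do not prove that $\kappa\geq cm$ for an absolute constant $c>0$. By (d), this
would follow from a positive answer to a question of Pyber \cite[Problem
14.76]{Kourovka}, who asks whether every finite $p$-group $P$ has an abelian
section of order at least $(\#P)^{c'}$, with $c'>0$ an absolute constant.

\nr{(1.6)} In Section 2, we express $N$ through the structure maps of $L[G]$ and
obtain (a) and (b).

In Section 3, we prove (c). Here we have to go in the opposite direction, and
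construct a Hopf norm from the divisibility of all the numbers $N$. Invariant
theory over $\Z$ does this with a loss of at most $1$ in the degree. The loss
disappears when we apply the result to the powers of $G$. Invariant theory was
applied to Hopf algebras before in \cite{DKS} and \cite{Meir}, and character
values were used as obstructions to Hopf orders in \cite{CM}.

In Section 4, we prove (d). The required norms are obtained as midpoints and as
fixed points in the space of all norms.

\section{Hopf norms and the number of solutions}

\noindent\textbf{(2.1)} All vector spaces are finite dimensional over a finite
extension $L$ of $\Q_p$, and all norms are ultrametric. A basis $(e_i)$ is
orthogonal if $\|\sum z_ie_i\|=\max|z_i|\,\|e_i\|$ for all $z_i\in L$. Every norm
has an orthogonal basis, any two norms on the same space have a common
orthogonal basis, and every subspace has an orthogonal complement \cite{GI}.

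A tensor product of normed spaces carries the norm for which the products of
orthogonal bases are orthogonal and $\|x\otimes y\|=\|x\|\,\|y\|$. This is
compatible with restriction to subspaces. A linear map $\varphi$ with matrix
$(\varphi_{ij})$ with respect to orthogonal bases $(e_j)$ and $(f_i)$ has
operator norm
\begin{equation}\label{opnorm}
\|\varphi\|=\max_{i,j}\,|\varphi_{ij}|\,\frac{\|f_i\|}{\|e_j\|}.
\end{equation}
In particular $\|\varphi\otimes\varphi'\|=\|\varphi\|\,\|\varphi'\|$. The
eigenvalues in $\Qpb$ of an endomorphism $\varphi$ have absolute value at most
$\|\varphi\|$. We say that $\varphi$ is a contraction if $\|\varphi\|\leq1$.

\nr{(2.2)} Fix a Hopf norm on $L[G]$. We identify $L[G^n]$ with
$L[G]^{\otimes n}$, and functions $G\to L$ with linear forms on $L[G]$. The
pointwise product of two functions $f$ and $f'$ is $(f\otimes f')\circ\Delta$.
Hence
\begin{equation}\label{pointwise}
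\|ff'\|\leq\|f\|\,\|f'\| .
\end{equation}
Let $\delta=\delta_G$ be the function which is $1$ at the identity and $0$
elsewhere. Part (c) of the following lemma is a version for norms of the
relation between the integrals of a Hopf order and of its dual, see
\cite{Larson1}.

\st{Lemma.} \textsl{(a) Every homomorphism $\psi:G\to L^\times$ has norm at most
$1$.\\
(b) Let $w=(w_1,\ldots,w_s)$ be words in $n$ unknowns. The linear map
$L[G^n]\to L[G^s]$ induced by $w:G^n\to G^s$ is a contraction.\\
(c) We have $\|\delta\|\,\|\nu\|=1$.}

\pf{Proof.} (a) For $x\in L[G]$ and $k\geq1$, we have
$|\psi(x)|^k=|\psi(x^k)|\leq\|\psi\|\,\|x\|^k$. Take $k$th roots and let $k$ tend
to infinity.

(b) We can replace $x_i^{-1}$ by $x_i^{\#G-1}$. Then $w$ is a composition of maps
which duplicate a coordinate, permute the coordinates, multiply two coordinates,
insert a constant, or forget a coordinate. Each of them induces a contraction.
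For the last one we use (a) with $\psi=1$.

(c) Because $\delta(\nu)=1$, the product is at least $1$. Let $x\in L[G]$, and
consider the linear map $\varphi:L[G]\to L[G]\otimes L[G]$ with
$\varphi(g)=gx\otimes g$ for $g\in G$. Its norm is at most $\|x\|$. For a basis
$(e_i)$ of $L[G]$ with dual basis $(e_i^*)$, the partial trace
\[
\sum_i\,(e_i^*\otimes\id)\bigl(\varphi(e_i)\bigr)\in L[G]
\]
does not depend on the basis. The basis $G$ shows that it equals $\delta(x)\nu$.
An orthogonal basis shows that its norm is at most $\|x\|$. Hence
$|\delta(x)|\,\|\nu\|\leq\|x\|$. $\qquad\Box$

\nr{(2.3) Theorem.} \textsl{A system of $s$ equations in $n\geq s$ unknowns
satisfies $\ord N\geq\kappa_p(G)(n-s)$. If it has no coefficients and $n>s$,
then}
\[
\ord N\geq\ord\#G+\kappa_p(G)(n-s-1).
\]

\pf{Proof.} It suffices to prove both inequalities with $\kappa_p(G)$ replaced by
the degree of an arbitrary Hopf norm. We have
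$N=\delta^{\otimes s}(w(\nu^{\otimes n}))$. By (2.2), this gives
$|N|\leq\|\delta\|^s\|\nu\|^n=\|\nu\|^{n-s}$, which is the first inequality.

Suppose now that there are no coefficients and that $n>s$. The images of the
$w_j$ in the abelianization $\Z^n$ of the free group span a subgroup of rank less
than $n$. Every element of $\mathrm{GL}_n(\Z)$ lifts to an automorphism of the
free group, and applying such an automorphism to the $w_j$ does not change $N$.
So we may assume that the exponent sum of $t:=x_n$ in every $w_j$ is zero.

Write $y=(x_1,\ldots,x_{n-1})$. After conjugating the $w_j$ by a power of $t$,
we find an integer $l\geq1$ and words $u_j$ without coefficients such that
\[
w_j(y,t)=u_j(y,\,t^{-1}yt,\,\ldots,\,t^{-l}yt^l).
\]
Put $H=G^{n-1}$. We define an endomorphism $T$ of $L[H^l]$ by
\[
T(y_0,\ldots,y_{l-1})=\sum_{y_l\in H}\ \prod_{j=1}^s
\delta\bigl(u_j(y_0,\ldots,y_l)\bigr)\cdot(y_1,\ldots,y_l).
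\]
This is the composition of three maps. The first is
$z\mapsto z\otimes\nu^{\otimes(n-1)}$, the second is induced by the words
$(y_1,\ldots,y_l,u_1,\ldots,u_s)$, and the third is
$\id\otimes\,\delta^{\otimes s}$. Consequently, $\|T\|\leq\|\nu\|^{n-1-s}$.

For $t\in G$, let $c_t$ be the endomorphism of $L[H^l]$ which replaces every
coordinate $g$ by $tgt^{-1}$. It commutes with $T$, because the $u_j$ have no
coefficients. The trace of $c_tT$ is the number of $(y_0,\ldots,y_l)$ for which
all $u_j$ are $1$ and $y_{k+1}=t^{-1}y_kt$ for $0\leq k<l$. This is the number of
$y\in H$ for which $(y,t)$ is a solution. We obtain
\[
N=\sum_{t\in G}\tr(c_tT)=\#G\cdot\tr(eT),\qquad\mbox{where }
e=\frac1{\#G}\sum_{t\in G}c_t .
\]
Since $e$ is an idempotent which commutes with $T$, the number $\tr(eT)$ is a sum
of eigenvalues of $T$. Therefore $|N/\#G|\leq\|\nu\|^{n-s-1}$. $\qquad\Box$

\section{Optimality of the slope}

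\noindent\textbf{(3.1) Lemma.} \textsl{If $H$ is a normal subgroup of $G$, then
$\kappa_p(G)\leq\kappa_p(H)+\kappa_p(G/H)$.}

\pf{Proof.} Take a Hopf norm on $L[G]$. Its restriction to $L[H]$ is a Hopf norm.
So is the quotient norm on $L[G/H]$, as one sees by choosing lifts of minimal
norm under the contraction $\pi:L[G]\to L[G/H]$. Let $\rho:L[G]\to L[H]$ be the
projection along an orthogonal complement. The function $\delta_G$ is the
pointwise product of $\delta_{G/H}\circ\pi$ and $\delta_H\circ\rho$. By
(\ref{pointwise}), we get $\|\delta_G\|\leq\|\delta_{G/H}\|\,\|\delta_H\|$. This
proves the lemma, because the degree of a Hopf norm is $\log_p\|\delta\|$ by
(2.2). $\qquad\Box$

\nr{(3.2)} Let $\sigma(G)$ be the infimum of the real numbers $c$ with the
following property: for some $s$, there are systems of $s$ equations without
coefficients, with $n$ arbitrarily large and with $\ord N\leq cn$. Theorem 2.3
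and the empty system show that
\[
\kappa_p(G)\leq\sigma(G)\leq\ord\#G .
\]
A system without coefficients which has $N$ solutions in $G$ has $N^k$ solutions
in $G^k$. Hence $\sigma(G^k)=k\sigma(G)$.

\st{Lemma.} \textsl{Let $u_1,\ldots,u_s$ be words without coefficients in
$e\geq1$ unknowns, and put
\[
\theta=\sum_{x\in G^e}\bigl(u_1(x),\ldots,u_s(x)\bigr)\in\Z[G^s].
\]
Every eigenvalue $\lambda$ of $\theta$ in a representation of $G^s$ over $\Qpb$
satisfies $\ord\lambda\geq e\,\sigma(G)$. In particular, if $\chi$ is the
character of a representation of $G$, then}
\begin{equation}\label{test}
\ord\sum_{x\in G^e}\ \prod_{i=1}^s\chi\bigl(u_i(x)\bigr)\geq e\,\sigma(G).
\end{equation}

\pf{Proof.} The coefficient $N_j$ of the identity in $\theta^j$ is the number of
solutions of the $s$ equations $u_i(x^{(1)})\cdots u_i(x^{(j)})=1$ in $ej$
unknowns. Let $\lambda_1,\lambda_2,\ldots$ be the eigenvalues of $\theta$ in the
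regular representation, repeated according to their multiplicities. The
eigenvalue $\lambda$ is one of them. We have
\[
(\#G)^s\sum_{j\geq0}N_jz^j=\sum_i\frac1{1-\lambda_iz}.
\]
No pole cancels on the right hand side, because the multiplicities are positive
integers. The $p$-adic radius of convergence is therefore $1/\max|\lambda_i|$.
This means that $\liminf_j(\ord N_j)/j=\min_i\ord\lambda_i$. The left hand side
is at least $e\,\sigma(G)$ by the definition of $\sigma(G)$. Finally, the sum in
(\ref{test}) is the trace of $\theta$ in an outer tensor power of the given
representation. $\qquad\Box$

\nr{(3.3)} We need two results from invariant theory over $\Z$. Let $M_r$ be the
space of $r\times r$ matrices, on which the group scheme $\mathrm{GL}_r$ acts by
conjugation. The first result is due to De Concini and Procesi \cite{DP}.

\st{Theorem.} \textsl{The invariant linear forms on $M_r^{\otimes k}$ which are
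defined over $\Z$ are the integral linear combinations of the forms
\[
X_1\otimes\cdots\otimes X_k\mapsto\prod_{(i_1\,\ldots\,i_a)}
\tr(X_{i_1}\cdots X_{i_a}),
\]
where the product runs over the cycles of a permutation of $\{1,\ldots,k\}$.}

\vspace{0.2cm}

The second one is a form of the semistable reduction theorem of geometric
invariant theory, see Seshadri \cite{Seshadri} and Burnol \cite{Burnol}.

\st{Theorem.} \textsl{Let $W$ be a finite direct sum of tensor powers of $M_r$,
and let $x\in W(\Qpb)$. If $f(x)\in\Zpb$ for every homogeneous invariant
$f\in\Z[W]$, then the $\mathrm{GL}_r(\Qpb)$-orbit of $x$ meets $W(\Zpb)$.}

\pf{Remark.} The usual formulation says that the orbit of a semistable point of a
projective space over $\Qpb$ contains a point with semistable reduction. Apply it
to the point $[x:1]$ of $\mathbb{P}(W\oplus\Z)$, and call the resulting point
$[x':1]$. If $x'$ is not integral, then $x'=zy$ with $|z|>1$ and with $y$
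integral and nonzero modulo the maximal ideal. The reduction is then
$[\overline{y}:0]$. By \cite{Seshadri}, its semistability is witnessed by a
homogeneous invariant $f\in\Z[W]$ of positive degree. This gives
$|f(x)|=|z|^{\deg f}>1$, contrary to the assumption.

\nr{(3.4) Proposition.} \textsl{We have $\kappa_p(G)\geq\sigma(G)-1$.}

\pf{Proof.} We may assume that $\sigma(G)>1$. Fix a rational number $\tau$ with
$0\leq\tau\leq\sigma(G)-1$. Put $r=\#G$, and let $\rho:G\to\mathrm{GL}_r(\Q)$ be
the regular representation. Fix an integer $h\geq r^2$. We will construct a Hopf
norm of degree at least $\tau-r^3/h$. This suffices, since $\tau$ and $h$ are
arbitrary.

\vspace{0.2cm}

We consider
\[
W=\bigoplus_{k=1}^{hr}M_r^{\otimes k},\qquad
\theta_k=\sum_{g\in G}\rho(g)^{\otimes k},\qquad
\theta=(\theta_1,\ldots,\theta_{hr})\in W(\Q).
\]
Let $f\in\Z[W]$ be a homogeneous invariant of degree $e\geq1$. The coefficient of
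$t_1\cdots t_e$ in $f(t_1x_1+\cdots+t_ex_e)$ is an invariant multilinear form on
$W^e$. It is defined over $\Z$, and its value at $(\theta,\ldots,\theta)$ is
$e!\,f(\theta)$. So $e!\,f(\theta)$ is a sum of values of integral invariant
linear forms at tensors
\[
\theta_{k_1}\otimes\cdots\otimes\theta_{k_e}=\sum_{x\in G^e}
\rho(x_1)^{\otimes k_1}\otimes\cdots\otimes\rho(x_e)^{\otimes k_e}.
\]
By the first theorem of (3.3), it is an integral linear combination of sums as in
(\ref{test}). Because $\ord e!\leq e$, we obtain
$\ord f(\theta)\geq e(\sigma(G)-1)\geq e\tau$.

We apply the second theorem of (3.3) to $z\theta$, where $\ord z=-\tau$. It gives
a conjugate of $\rho$, defined over a finite extension $L$ of $\Q_p$, for which
all entries of all $\theta_k$ have valuation at least $\tau$. We replace $\rho$
by this conjugate, and denote its matrix coefficients by $a_{ij}:G\to L$. Thus
\begin{equation}\label{monomials}
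\Bigl|\sum_{g\in G}\mu(g)\Bigr|\leq p^{-\tau}
\quad\mbox{for every monomial $\mu$ in the $a_{ij}$ of degree at most } hr.
\end{equation}
For $\mu=1$ this holds because $\tau\leq\ord\#G$.

\vspace{0.2cm}

Next we show that the $a_{ij}$ are nearly integral. Fix $i$ and $j$, and consider
the $r$ numbers $a_{ij}(g)^h$ with $g\in G$. By (\ref{monomials}), their first
$r$ power sums are integral. By Newton's identities, their $k$th elementary
symmetric function becomes integral after multiplication by $k!$, and hence also
after multiplication by $p^k$. The numbers $p\,a_{ij}(g)^h$ are therefore the
roots of a monic integral polynomial. Consequently $|a_{ij}(g)|\leq p^{1/h}$.

Let $\mathcal{O}$ be the ring of integers of $L$. The lattice
$\Lambda=\sum_g\rho(g)\mathcal{O}^r$ is stable under $G$ and contains
$\mathcal{O}^r$. Let $C$ be a matrix whose columns form a basis of $\Lambda$. Its
entries have absolute value at most $p^{1/h}$, and $C^{-1}$ is integral. The
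matrix coefficients $b_{ij}$ of $C^{-1}\rho\,C$ take their values in
$\mathcal{O}$. They are linear combinations of the $a_{kl}$ with coefficients of
absolute value at most $p^{1/h}$.

\vspace{0.2cm}

Let $\mathcal{A}$ be the $\mathcal{O}$-algebra of functions on $G$ generated by
the $b_{ij}$. Each $b_{ij}$ is a root of the monic polynomial
$\prod_g(X-b_{ij}(g))\in\mathcal{O}[X]$ of degree $r$. So $\mathcal{A}$ is
spanned by monomials of degree less than $r^3\leq hr$, and (\ref{monomials})
implies
\begin{equation}\label{nubound}
|f(\nu)|\leq p^{-\tau+r^3/h}\quad\mbox{for all } f\in\mathcal{A}.
\end{equation}
Because $\rho$ is faithful, $\mathcal{A}$ separates the points of $G$. It is thus
a lattice in the space of all functions $G\to L$, and
\[
\|x\|:=\max_{f\in\mathcal{A}}|f(x)|
\]
is a norm on $L[G]$. The dual of an $\mathcal{O}$-basis of $\mathcal{A}$ is an
orthonormal basis. Hence the norm on $L[G]\otimes L[G]$ is given in the same way
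by $\mathcal{A}\otimes\mathcal{A}$.

We check that this is a Hopf norm. We have $\|g\|\leq1$, since the functions in
$\mathcal{A}$ have integral values. We have $\|\Delta(x)\|\leq\|x\|$, since
$\mathcal{A}$ is closed under products. For $f\in\mathcal{A}$, the function
$(g,g')\mapsto f(gg')$ lies in $\mathcal{A}\otimes\mathcal{A}$, because
$b_{ij}(gg')=\sum_kb_{ik}(g)b_{kj}(g')$. This gives $\|xy\|\leq\|x\|\,\|y\|$. By
(\ref{nubound}), the degree is at least $\tau-r^3/h$. $\qquad\Box$

\nr{(3.5)} We can now prove part (c) of Theorem 1.5.

\st{Theorem.} \textsl{We have $\sigma(G)=\kappa_p(G)$.}

\pf{Proof.} We apply (3.4) and (3.1) to $G^k$, and find
\[
k\sigma(G)-1=\sigma(G^k)-1\leq\kappa_p(G^k)\leq k\,\kappa_p(G)
\]
for every $k\geq1$. Hence $\sigma(G)\leq\kappa_p(G)$. The other inequality was
noted in (3.2). $\qquad\Box$

\section{The size of the slope}

\noindent\textbf{(4.1)} Let $a_0$ and $a_1$ be two norms on a space $V$, and let
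$(e_i)$ be a common orthogonal basis. For $t\in[0,1]$, let $a_t$ be the norm for
which $(e_i)$ is orthogonal and $a_t(e_i)=a_0(e_i)^{1-t}a_1(e_i)^t$. This
interpolation commutes with tensor products. Suppose that we interpolate the
norms on the source and on the target of a linear map $\varphi$. Then
(\ref{opnorm}) shows that the operator norms satisfy
\begin{equation}\label{interpolation}
\|\varphi\|_t\leq\|\varphi\|_0^{1-t}\,\|\varphi\|_1^t .
\end{equation}

The set of all norms on $V$ is the extended Bruhat-Tits building of
$\mathrm{GL}(V)$ \cite{GI,BT2}. For the distance
$\bigl(\sum_i\log^2(a_0(e_i)/a_1(e_i))\bigr)^{1/2}$, it is a complete
$\mathrm{CAT}(0)$ space whose geodesics are the paths $t\mapsto a_t$. By the
fixed point theorem of Bruhat and Tits \cite[3.2]{BT1}, a finite group of linear
automorphisms of $V$ which preserves a nonempty closed convex set of norms fixes
one of these norms.

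Operator norms depend continuously on the norms. It follows from
(\ref{interpolation}) that, for every real $c$, the Hopf norms on $L[G]$ of
degree at least $c$ form a closed convex set.

\nr{(4.2) Proposition.} \textsl{(a) If $H$ is a subnormal subgroup of $G$, then
$\kappa_p(H)\leq\kappa_p(G)$.\\
(b) We have $\kappa_p(G)=\kappa_p(O_p(G))$. This is $0$ if $O_p(G)$ is trivial.}

\pf{Proof.} (a) We may assume that $H$ is normal. Suppose that $L[H]$ has a Hopf
norm of degree $c$. By (4.1), it has a Hopf norm of degree at least $c$ which is
invariant under conjugation by $G$. Let $R$ be a set of representatives for
$G/H$, and define
\[
\Bigl\|\sum_{t\in R}x_t\,t\Bigr\|:=\max_{t\in R}\|x_t\|
\qquad\mbox{for } x_t\in L[H].
\]
The elements of $G$ have norm at most $1$. Let $x,y\in L[H]$ and $t,t'\in R$, and
write $tt'=ht''$ with $h\in H$ and $t''\in R$. The formulas
\[
(xt)(yt')=\bigl(x\cdot tyt^{-1}\cdot h\bigr)\,t''\qquad\mbox{and}\qquad
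\Delta(xt)=\Delta(x)\,(t\otimes t)
\]
show that we have a Hopf norm on $L[G]$. Its degree is at least $c$, because
$\nu_G=\sum_{t\in R}\nu_H\,t$.

(b) The group $G/O_p(G)$ has no nontrivial normal $p$-subgroup. By (a) and (3.1),
it is thus enough to prove that $\kappa_p(G)=0$ if $O_p(G)$ is trivial.

Take a Hopf norm, and put $Q=\{g\in G\mid\|g-1\|<1\}$. This is a normal subgroup,
because the norm is submultiplicative and $gg'-1=g(g'-1)+(g-1)$. Suppose that
$g\in Q$ has prime order $\ell\neq p$. Expanding $(1+(g-1))^\ell=1$ gives
$\|g-1\|=\|\ell(g-1)\|\leq\|g-1\|^2$, which is impossible. So $Q$ is a $p$-group,
and hence trivial.

For every $g\neq1$ we therefore have $\|g-1\|=1$. Choose a linear form $f_g$ of
norm $1$ with $f_g(g-1)=1$. The function $x\mapsto f_g(g)-f_g(x)$ on $G$ has norm
at most $1$, by (2.2). It is $1$ at the identity and $0$ at $g$. The product of
these functions is $\delta$. By (\ref{pointwise}) we get $\|\delta\|\leq1$, so
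that the degree is at most $0$. $\qquad\Box$

\nr{(4.3)} Let $V$ be a finite abelian $p$-group, and suppose that $L$ contains
the values of all its characters. For a character $\chi$, we have the idempotent
$e_\chi=(\#V)^{-1}\sum_v\chi(v)^{-1}v$. Let $a_V$ be the norm on $L[V]$ for which
$V$ is an orthonormal basis, and let $b_V$ be the norm for which the $e_\chi$
form an orthonormal basis. Since
\[
v=\sum_\chi\chi(v)e_\chi,\qquad
\Delta(e_\chi)=\sum_\psi e_\psi\otimes e_{\chi\psi^{-1}},\qquad
\nu_V=\#V\cdot e_1,
\]
the norm $b_V$ is a Hopf norm of degree $\ord\#V$. Let $c_V$ be the midpoint of
$a_V$ and $b_V$. By (\ref{interpolation}), it is a Hopf norm of degree at least
$\frac12\ord\#V$. It has the following additional symmetry.

\st{Lemma.} \textsl{Let $\gamma:V\times V\to L^\times$ be bimultiplicative. The
endomorphism $T_\gamma$ of $L[V]\otimes L[V]$ given by
$v\otimes w\mapsto\gamma(v,w)\,v\otimes w$ is a contraction for
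$c_V\otimes c_V$.}

\pf{Proof.} We have
$T_\gamma(v\otimes e_\chi)=v\otimes e_{\chi\gamma(v,\cdot)^{-1}}$. So $T_\gamma$
permutes an orthonormal basis for $a_V\otimes b_V$. In the same way, it permutes
an orthonormal basis for $b_V\otimes a_V$. The midpoint of these two norms is
$c_V\otimes c_V$, and we conclude by (\ref{interpolation}). $\qquad\Box$

\nr{(4.4) Proposition.} \textsl{Let $J$ be a finite $p$-group of nilpotency class
at most $2$, with centre $Z$. Then}
\[
\kappa_p(J)\geq\tfrac12\ord(\#J\cdot\#Z).
\]

\pf{Proof.} We first enlarge the centre, in order to get a bimultiplicative
cocycle. Write $V=J/Z$ as a direct product of cyclic groups of orders
$q_1,\ldots,q_d$, and choose lifts $g_1,\ldots,g_d\in J$ of their generators.
Embed $Z$ in a finite abelian $p$-group $Z_1$ which contains elements $z_i$ with
$z_i^{q_i}=g_i^{q_i}$. Let $J_1$ be the central product of $J$ and $Z_1$ over
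$Z$. It contains $J$ as a normal subgroup, and $J_1/J\cong Z_1/Z$.

The element $h_i=g_iz_i^{-1}$ has order $q_i$. Every element of $J_1$ can be
written in exactly one way as $h^vz$, where $v=(v_1,\ldots,v_d)\in V$, where
$h^v=h_1^{v_1}\cdots h_d^{v_d}$, and where $z\in Z_1$. With the convention
$[x,y]=x^{-1}y^{-1}xy$, we have
\[
h^vh^w=h^{v+w}\beta(v,w),\qquad\mbox{where }
\beta(v,w)=\prod_{i>j}[h_i,h_j]^{v_iw_j}.
\]
The map $\beta:V\times V\to Z_1$ is well defined and bimultiplicative, because
$[h_i,h_j]$ is central and its order divides both $q_i$ and $q_j$.

Let $L$ contain the roots of unity of order $\#J_1$. We identify $L[J_1]$ with
$L[V]\otimes L[Z_1]$ by sending $h^vz$ to $v\otimes z$, and we give it the norm
$c_V\otimes b_{Z_1}$. The group elements have norm at most $1$. The
identification respects the comultiplications, so that $\Delta$ is a
contraction. The space $L[J_1]$ is the orthogonal direct sum of the two-sided
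ideals $L[V]\otimes e_\chi$, where $\chi$ runs over the characters of $Z_1$. If
$\mu$ denotes the multiplication of $L[V]$, then the product in such an ideal is
\[
(x\otimes e_\chi)(y\otimes e_\chi)=
\mu\bigl(T_{\chi\circ\beta}(x\otimes y)\bigr)\otimes e_\chi .
\]
By (4.3), the norm is submultiplicative. We have thus found a Hopf norm on
$L[J_1]$ of degree at least $\frac12\ord\#V+\ord\#Z_1$.

Its restriction to $L[J]$ is again a Hopf norm. We have
\[
\nu_J=\frac{\#Z}{\#Z_1}\sum_\psi(\psi\otimes\id)\bigl(\Delta(\nu_{J_1})\bigr),
\]
where $\psi$ runs over the characters of $J_1/J$. These have norm at most $1$ by
(2.2). So the degree drops by at most $\ord(\#Z_1/\#Z)$, and it remains at least
$\frac12\ord\#V+\ord\#Z$. $\qquad\Box$

\nr{(4.5)} To pass from abelian sections to subgroups of class at most $2$, we
use a result of Thompson, see \cite{Sabatini}. We give the proof for the
convenience of the reader. A prime denotes the commutator subgroup.

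\st{Lemma.} \textsl{Every finite $p$-group $H$ has a subgroup $J$ of class at
most $2$ with $\#(J/J')\geq\#(H/H')$.}

\pf{Proof.} Let $J$ be a minimal subgroup which satisfies the inequality, and
suppose that $[J,J']\neq1$. Choose a normal subgroup $K$ of $J$ which has index
$p$ in $[J,J']$, and put $E=J/K$. Then $[E,E']$ is central of order $p$, and the
commutator map $E\times E'\to[E,E']$ is bimultiplicative. Its kernel on the left
is the centralizer $C$ of $E'$, and its kernel on the right is $D=E'\cap Z(E)$.
Hence $(E:C)=(E':D)>1$. Since $[[E,C],C]=1$, the three subgroups lemma gives
$C'\subset D$. Therefore
\[
\#(C/C')\geq\frac{\#C}{\#D}=\#(E/E')=\#(J/J').
\]
The inverse image of $C$ in $J$ contradicts the minimality of $J$. $\qquad\Box$

\nr{(4.6)} Together with (4.2), the next statement gives part (d) of Theorem 1.5.

\st{Theorem.} \textsl{Let $P=O_p(G)$. Then $\kappa_p(G)\geq\frac12\ord\#A$ for
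every abelian section $A$ of $P$. If $P$ has order $p^m>1$ and derived length
$l$, then}
\[
\frac{m}{2+2\log_2m}\leq\frac{m}{2l}\leq\kappa_p(G)\leq m .
\]

\pf{Proof.} The section $A$ is a quotient of $H/H'$ for some subgroup $H$ of $P$.
By (4.5), $P$ has a subgroup $J$ of class at most $2$ with $\#J\geq\#A$. It is
subnormal in $P$, and hence in $G$. The first assertion now follows from (4.2)
and (4.4).

One of the $l$ factors of the derived series of $P$ has order at least
$p^{m/l}$. This gives the middle inequality. The last nontrivial term of the
derived series lies in term number $2^{l-1}$ of the lower central series. Hence
$2^{l-1}\leq m$, which gives the left one. Finally,
$\kappa_p(G)=\kappa_p(P)\leq m$ by (4.2) and (3.2). $\qquad\Box$

\pf{Corollaries.} (i) Let $A$ be an abelian section of the Fitting subgroup of
$G$. For every $p$, its Sylow $p$-subgroup is a section of $O_p(G)$. By (2.3),
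the integer $(\#A)^{n-s}$ divides $N^2$ for every system with $n\geq s$. If there
are no coefficients and $n>s$, then $(\#A)^{n-s-1}$ divides $(N/\#G)^2$.

\noindent(ii) There is a $c>0$ such that $\ord N\geq c(n-s)$ for all systems over
$G$ if and only if $G$ has a nontrivial normal $p$-subgroup.

\pf{Remark.} The factor $\frac12$ in the theorem cannot be replaced by a larger
constant. The element $\sum_{x,y\in G}[x,y]$ acts on an irreducible
representation of degree $f$ as the scalar $(\#G/f)^2$. By (3.2), this implies
$\kappa_p(G)\leq\ord(\#G/f)$. Let $G$ be an extraspecial group of order
$p^{2k+1}$. It has an irreducible representation of degree $p^k$, so that (4.4)
gives $\kappa_p(G)=k+1$. On the other hand, $G/G'$ has order $p^{2k}$.

\end{document}
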